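\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Existence of Floquet Solitons with Application to Waveguide Arrays and Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that periodically driven Kerr lattices carry Floquet solitons at every quasi-energy in every spectral gap, with no smallness assumption. For saturable nonlinearities we find a necessary and sufficient condition. These results include nonlinear quantum walks. For driven lattices we also construct solitons of arbitrarily large amplitude and subharmonic solitons, without translation invariance.
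\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

We study the driven discrete nonlinear Schr\"odinger equation
\begin{equation}\label{e1}
i\dot\psi_x=(H(t)\psi)_x-\gamma_x(t)h(|\psi_x|^2)\psi_x,\qquad 0\le t\le 1,
\end{equation}
on the lattice $X=\mathbb Z^d\times\{1,\dots,m\}$, together with the condition
\begin{equation}\label{e2}
S\psi(1)=e^{-i\omega}\psi(0).
\end{equation}
Here $H(t)$ is self-adjoint and $S$ is unitary in $\ell^2=\ell^2(X)$. A nonzero solution $\psi\in C([0,1];\ell^2)$ of (\ref{e1}), (\ref{e2}) is called a {\em Floquet soliton} with quasi-energy $\omega\in\mathbb R$.

Two cases are of special interest. If $S=1$ and the coefficients are extended 1-periodically, then (\ref{e1}) describes light in a modulated array of waveguides. A soliton is a localized beam that reproduces itself, up to a phase, after each period. If $H=0$ and $\gamma=1$, then (\ref{e1}), (\ref{e2}) is the standing wave problem for the nonlinear quantum walk
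\begin{equation}\label{walk}
\psi\mapsto S\big(e^{ih(|\psi|^2)}\psi\big).
\end{equation}

Floquet solitons in topological band gaps were found numerically by Y.~Lumer, Y.~Plotnik, M.~Rechtsman and M.~Segev \cite{lumer}. S.~Mukherjee and M.~Rechtsman observed them in experiment \cite{mr1}, and later observed period-doubled solitons as well \cite{mr2}. A detailed numerical study is given in \cite{parker}. For quantum walks see \cite{nav,vak,angles}.

The rigorous results known to us concern perturbative or special situations. P.~Panayotaros and D.~Pelinovsky \cite{pp} continued solitons of a static lattice to the case of a small periodic modulation. M.~Maeda \cite{maeda} studied small bound states of quantum walks that bifurcate from an eigenvalue of the linear walk. Explicit solitons for particular nonlinear coins appear in \cite{msss}. The lattices of \cite{mr1,mr2} are strongly driven, and to our knowledge it has been an open problem whether the quasi-energy gaps of such lattices contain solitons. We solve this problem.

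For static equations the corresponding question is well understood. The action is indefinite in a gap, but A.~Pankov \cite{pank} turned the search for ground states into a minimization problem by means of the generalized Nehari manifold; see also \cite{sw}. Static lattices are treated in \cite{pank2}, and saturable ones in \cite{zy}. We use a constraint of the same kind, but impose it on the self-induced potential $h(|\psi|^2)$ instead of the state. For power nonlinearities this is a Keller type problem, as studied for Dirac operators in \cite{dgpv}, and a form of the dual action principle \cite{ce}. In our setting it allows us to prove compactness with no bound on the norm of approximate solutions.

Let us state the assumptions. We write $|x-y|$ for the distance between the $\mathbb Z^d$-components of $x$ and $y$. Put
$$G(s)=\int_0^s h(r)\,dr,\qquad \Psi(s)=sh(s)-G(s),\qquad h_\infty=\sup h .$$
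Let $U(t)$ solve $i\dot U=H(t)U$, $U(0)=1$, and let $M=SU(1)$ be the monodromy operator.
\begin{description}
\item[$(i)$] {\em The functions $H_{xy}(t)$ and $\gamma_x(t)$ are measurable, $\gamma$ is real and bounded, and $|H_{xy}(t)|+|S_{xy}|\le Ce^{-\kappa|x-y|}$ with some $\kappa>0$.}
\item[$(ii)$] {\em For each $j\in\mathbb Z^d$ we have $\gamma_{x+j}=\gamma_x$, and there is a real function $\alpha_j$ such that the translation $(\tau_j\psi)_x=e^{i\alpha_j(x)}\psi_{x+j}$ commutes with $S$ and with all $H(t)$.}
\item[$(iii)$] {\em $\gamma\ge0$, and $\gamma$ does not vanish almost everywhere.}
\item[$(iv)$] {\em $h$ is continuous and nondecreasing on $[0,\infty)$, $h(0)=0$, and $\Psi(s)\to\infty$ as $s\to\infty$.}
\item[$(v)$] {\em $e^{-i\omega}\notin\sigma(M)$.}
\end{description}
The phases in $(ii)$ allow a constant magnetic field. The condition on $\Psi$ is automatic if $h_\infty=\infty$, because $\Psi(s)\ge h(s)-h(1)$ for $s\ge1$. It also holds for the saturable law $h(s)=s/(1+s)$. The case $\gamma\le0$ reduces to $(iii)$ by complex conjugation, which replaces $(H,S,\gamma,\omega)$ by $(-\bar H,\bar S,-\gamma,-\omega)$.

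The substitution $u=e^{i\omega t}\psi$ turns (\ref{e1}), (\ref{e2}) into
\begin{equation}\label{e3}
Lu=\gamma h(|u|^2)u,\qquad L=-i\partial_t+H(t)-\omega,\qquad Su(1)=u(0).
\end{equation}
We refer to nonzero solutions of (\ref{e3}) as solitons too. Let $\mu$ be the measure $\gamma_x(t)\,dt$ on $[0,1]\times X$. A {\em ground state} is a soliton that minimizes the action
$$J(u)=\langle u,Lu\rangle-\int G(|u|^2)\,d\mu$$
among all solitons with the same $\omega$. Under $(v)$ the operator $L$ is invertible in $L^2([0,1];\ell^2)$, and we set
$$\Lambda=\sup\sigma\big(\sqrt\gamma\,L^{-1}\sqrt\gamma\big),\qquad
\delta=\min\{\varepsilon>0:\ e^{-i(\omega+\varepsilon)}\in\sigma(M)\}.$$
Thus $\delta$ is the distance from $\omega$ to the next band above it.

\begin{Theorem}\label{t1}
Assume $(i)$--$(v)$. Then $\Lambda>0$, and a Floquet soliton with quasi-energy $\omega$ exists if and only if $h_\infty\Lambda>1$. In that case there is a ground state, and all solitons decay exponentially in $x$. In particular,

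(a) if $h$ is unbounded, a ground state exists for every $\omega$ in every gap;

(b) if $\gamma=1$, a soliton exists if and only if $h_\infty>\delta$.
\end{Theorem}

The second result needs neither translation invariance nor a sign of $\gamma$. For an integer $k\ge1$ put $\Omega_k=\{\omega:e^{-ik\omega}\notin\sigma(M^k)\}$.

\begin{Theorem}\label{t2}
Assume $(i)$, $S=1$ and $h(s)=s$. Let $H$ and $\gamma$ be 1-periodic and piecewise $C^1$ in $t$, in the operator norm and in $\ell^\infty(X)$ respectively. Let $A\subset X$ be a finite nonempty set such that
$$\inf_t|\gamma_a(t)|>0,\qquad \int_0^1\gamma_a\,dt\ne0\qquad(a\in A).$$
Then there is a set $D\subset\Omega_k$ with no accumulation points in $\Omega_k$ such that the following holds. For every $\omega\in\Omega_k\setminus D$ equation (\ref{e1}) has exponentially localized solutions $\psi^n$ with $\psi^n(t+k)=e^{-ik\omega}\psi^n(t)$ and
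$$\min_{a\in A}\min_t|\psi^n_a(t)|\to\infty,\qquad \max_t\sum_{x\notin A}|\psi^n_x(t)|^2\to0 .$$
If $\gamma>0$ everywhere, or $\gamma<0$ everywhere, one can take $D=\emptyset$. If $A$ has at least two points, one can arrange that $\psi^n(j)$ is not a multiple of $\psi^n(0)$ for $j=1,\dots,k-1$.
\end{Theorem}

Theorem~\ref{t1} is proved in Sections~\ref{s1}--\ref{s4} and Theorem~\ref{t2} in Section~\ref{s5}. Section~\ref{s6} treats the behavior near a band edge, and Section~\ref{s7} contains examples. Inner products are conjugate linear in the first argument.

\section{Linear problem and exponential decay}\label{s1}

In this section we assume $(i)$ and $(v)$. Call a matrix {\em local} if its entries are $O(e^{-\beta|x-y|})$ for some $\beta>0$. Products of local matrices are local. By the Dyson series, $U(t)$ is local, uniformly in $t\in[0,1]$, and hence so is $M$.

If $\zeta\notin\sigma(M)$, then $(M-\zeta)^{-1}$ is local, locally uniformly in $\zeta$. This is the Combes--Thomas argument \cite{ct}. Indeed, for $f(x)=\varepsilon\min(|x-y|,n)$ the Schur test gives $\|e^fMe^{-f}-M\|\le C\varepsilon$, uniformly in $y$ and $n$. So $e^f(M-\zeta)^{-1}e^{-f}$ is uniformly bounded when $\varepsilon$ is small.

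Put $V(t)=e^{i\omega t}U(t)$. By variation of constants, for $f\in L^1([0,1];\ell^2)$ the problem $Lu=f$, $Su(1)=u(0)$ has the unique solution
$$u(t)=(Rf)(t)=\int_0^1R(t,s)f(s)\,ds,$$
$$R(t,s)=iV(t)\big[(1-e^{i\omega}M)^{-1}-\mathbf 1_{s>t}\big]V(s)^{-1}.$$
Since $M$ is unitary, $R(s,t)^*=R(t,s)$ for $s\neq t$. Also
\begin{equation}\label{ker}
|R_{xy}(t,s)|\le Ce^{-\beta|x-y|}
\end{equation}
for some $\beta>0$. Thus $R=L^{-1}$ is bounded and self-adjoint. By (\ref{ker}), $Rf$ also makes sense whenever $\sup_x\|f_x\|_1<\infty$, where $\|\cdot\|_1$ is the norm of $L^1(0,1)$.

\begin{lemma}\label{l1}
Let $q$ satisfy $\|q_x\|_1<\infty$ for all $x$ and $\|q_x\|_1\to0$ as $|x|\to\infty$. Then every bounded solution of $u=R(qu)$ satisfies $|u_x(t)|\le Ce^{-\beta|x|/2}$. Consequently $u\in C([0,1];\ell^2)$, $Lu=qu$ and $Su(1)=u(0)$.
\end{lemma}

{\em Proof\/}. The numbers $p_x=\sup_t|u_x(t)|$ satisfy
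$$p_x\le C\sum_ye^{-\beta|x-y|}\|q_y\|_1p_y .$$
Split off the terms with $y$ in a large finite set. We get $p\le p^0+Tp$, where $p^0_x=C'e^{-\beta|x|}$. The operator $T$ preserves positivity and has norm at most $1/2$, both in $\ell^\infty$ and in the norm $\sup_xe^{\beta|x|/2}|p_x|$. Iteration gives $p\le\sum_{j\ge0}T^jp^0$. \eproof

The next lemma shows that a focusing nonlinearity always has a band to draw a state from.

\begin{lemma}\label{l2}
Under $(iii)$ we have $\Lambda>0$. If $\gamma=1$, then $\Lambda=1/\delta$.
\end{lemma}

{\em Proof\/}. Set $\Gamma_x(t)=\int_0^t\gamma_x\,ds$, and choose $x$ with $\Gamma_x(1)>0$. Let $\nu\Gamma_x(1)\in2\pi\mathbb N$. Define $w$ and $f$, supported at the site $x$, by
$$w_x=\nu^{-1}(e^{i\nu\Gamma_x}-1),\qquad f_x=-i\dot w_x=\gamma_xe^{i\nu\Gamma_x}.$$
Then $w(0)=w(1)=0$, so $Rf=w-R(H-\omega)w$. Since $\|w\|=O(\nu^{-1})$,
$$\langle f,Rf\rangle=\langle f,w\rangle-\langle Rf,(H-\omega)w\rangle=\frac{\Gamma_x(1)}{\nu}+O(\nu^{-2}).$$
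This is positive for large $\nu$. As $f$ lies in the range of $\sqrt\gamma$, we get $\Lambda>0$.

For the second claim we use the Floquet reduction (cf.\ \cite{how}). Let $B$ be the self-adjoint operator with $e^{-iB}=e^{i\omega}M$ and $\sigma(B)\subset(0,2\pi)$. The unitary substitution
\begin{equation}\label{floq}
u(t)=V(t)e^{itB}w(t)
\end{equation}
transforms $L$ into $-i\partial_t+B$ on 1-periodic functions. Hence $\sigma(L)=\sigma(B)+2\pi\mathbb Z$. The least positive point of this set is $\delta$. \eproof

\section{Variational setting}\label{s2}

In Sections~\ref{s2}--\ref{s4} we assume $(i)$--$(v)$. For $w\ge0$ let
$$G^*(w)=\sup_{s\ge0}\,(ws-G(s))\in[0,\infty].$$
This function is convex and lower semicontinuous. It vanishes only at $0$, it is finite for $w<h_\infty$, and $G^*(h(s))=\Psi(s)$. Moreover,
\begin{equation}\label{young}
G^*(w)+G(s)\ge ws,\quad\mbox{with equality if and only if } w=h(s).
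\end{equation}

Let $\mathcal W$ be the set of measurable functions $W\ge0$ on $[0,1]\times X$ with
$$I(W):=\int G^*(W)\,d\mu<\infty .$$
We identify functions that agree $\mu$-almost everywhere. From (\ref{young}) and $G(s)\le sh(s)$ we obtain, for every measurable set $E$ of finite measure and every $s>0$,
\begin{equation}\label{ui}
\int_EW\,d\mu\le\frac1s\int_EG^*(W)\,d\mu+h(s)\mu(E).
\end{equation}
Take $E=[0,1]\times\{x\}$ and $s$ small. We see that $\|\gamma_xW_x\|_1\to0$ as $|x|\to\infty$. So Lemma~\ref{l1} applies to $q=\gamma W$.

Define $\mathcal N$ as the set of all $W\in\mathcal W$ for which the linear equation
\begin{equation}\label{lin}
u=R(\gamma Wu)
\end{equation}
has a nonzero bounded solution. Our minimization problem is
\begin{equation}\label{min}
c=\inf\{I(W):W\in\mathcal N\}.
\end{equation}
To produce elements of $\mathcal N$ we use the Birman--Schwinger operator
$$K_W=\sqrt{\gamma W}\,R\,\sqrt{\gamma W},\qquad \lambda(W)=\sup\sigma(K_W).$$

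\begin{lemma}\label{l3}
For $W\in\mathcal W$ the operator $K_W$ is compact and self-adjoint in $L^2([0,1];\ell^2)$. If $\lambda=\lambda(W)>0$, then (\ref{lin}) with $W/\lambda$ in place of $W$ has a nonzero bounded solution. If $\lambda\ge1$, then $W/\lambda\in\mathcal N$ and $c\le I(W)/\lambda$.
\end{lemma}

{\em Proof\/}. Put $q=\gamma W$. By (\ref{ker}), the $(x,y)$ block of $K_W$ has Hilbert--Schmidt norm at most $C(\|q_x\|_1\|q_y\|_1)^{1/2}e^{-\beta|x-y|}$. By the Schur test, $K_W$ is the norm limit of its restrictions to finite sets of sites. Hence it is compact.

If $\lambda>0$, there is $v\ne0$ with $K_Wv=\lambda v$. The function $u=R(\sqrt q\,v)$ is bounded, and $\sqrt q\,u=\lambda v$. Therefore $u\ne0$ and $u=R(qu/\lambda)$. Finally, $I(W/\lambda)\le I(W)/\lambda$ for $\lambda\ge1$, by convexity. \eproof

\begin{lemma}\label{l4}
If $h_\infty\Lambda>1$, then $\mathcal N\ne\emptyset$.
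\end{lemma}

{\em Proof\/}. Choose $w<h_\infty$ with $w\Lambda>1$. There is a function $v$, supported on a finite set $F$ of sites, such that $w\langle v,\sqrt\gamma R\sqrt\gamma\,v\rangle>\|v\|^2$. Then $W=w\mathbf 1_F$ lies in $\mathcal W$ and $\lambda(W)>1$. Apply Lemma~\ref{l3}. \eproof

\section{Passage to the limit}\label{s3}

As usual in periodic problems, compactness holds only up to translations \cite{lions}. Since (\ref{lin}) is linear, we may normalize its solutions in the supremum norm. Lemma~\ref{l1} then restores the decay in the limit.

\begin{Theorem}\label{t3}
If $\mathcal N\ne\emptyset$, then the infimum (\ref{min}) is attained and $c>0$.
\end{Theorem}

{\em Proof\/}. Let $W^n\in\mathcal N$ with $I(W^n)\to c$, and let $u^n$ be corresponding solutions of (\ref{lin}). By Lemma~\ref{l1}, $|u^n|$ attains its maximum, which we normalize to be $1$. The translations $\tau_j$ commute with $R$, and $I$ is translation invariant. So we may assume that the maximum is attained at a site of $\{0\}\times\{1,\dots,m\}$.

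Inequality (\ref{ui}) with $s$ large shows that, for each $x$, the sequence $W^n_x$ is bounded and uniformly integrable with respect to $\gamma_x\,dt$. The equation $Lu^n=\gamma W^nu^n$ gives $|\dot u^n_x|\le C+\gamma_xW_x^n$. Hence the functions $u^n_x$ are equicontinuous. By the Dunford--Pettis and Arzel\`a--Ascoli theorems, along a diagonal subsequence we have, for every $x$,
$$W^n_x\rightharpoonup W_x\ \mbox{ in }L^1(\gamma_x\,dt),\qquad u^n_x\to u_x\ \mbox{ uniformly}.$$
Clearly $W\ge0$ and $\max|u|=1$.

The contribution of each site to $I$ is convex. By Fatou's lemma it is lower semicontinuous in $L^1(\gamma_x\,dt)$, hence weakly lower semicontinuous. Summing over the sites we get $I(W)\le c$.

Now consider the identity
$$u^n_x(t)=\sum_y\int_0^1R_{xy}(t,s)u^n_y(s)W^n_y(s)\gamma_y(s)\,ds .$$
Each term converges. By (\ref{ker}) and (\ref{ui}), the terms are bounded by $Ce^{-\beta|x-y|}$, uniformly in $n$. Thus $u=R(\gamma Wu)$, so that $W\in\mathcal N$ and $I(W)=c$. Since $u\neq0$, we have $\gamma W\ne0$, and therefore $c>0$. \eproof

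\section{Ground states}\label{s4}

Let $W$ be a minimizer of (\ref{min}) and $u\ne0$ a bounded solution of (\ref{lin}). We show that a multiple of $u$ is a soliton. The set $\mathcal N$ need not be smooth, so we replace the Lagrange multiplier rule by an inequality.

\begin{lemma}\label{l5}
If $W'\in\mathcal W$ and $I(W')\le c$, then $\int(W'-W)|u|^2\,d\mu\le0$.
\end{lemma}

{\em Proof\/}. Put $p_0=\int W|u|^2\,d\mu$ and $p_1=\int(W'-W)|u|^2\,d\mu$. Both are finite because $u$ decays exponentially, and $p_0>0$ because $\gamma Wu\ne0$. Suppose $p_1>0$. For $0<\varepsilon<1$ let
$$W_\varepsilon=W+\varepsilon(W'-W),\qquad v=\sqrt{\gamma W_\varepsilon}\,u .$$
By convexity, $I(W_\varepsilon)\le c$. We have $\|v\|^2=p_0+\varepsilon p_1$. The functions $\gamma Wu$ and $\gamma W'u$ are integrable on $[0,1]\times X$, and the kernel of $R$ is bounded and Hermitian. Hence (\ref{lin}) gives
$$\langle v,K_{W_\varepsilon}v\rangle=\langle\gamma W_\varepsilon u,R(\gamma W_\varepsilon u)\rangle=p_0+2\varepsilon p_1+O(\varepsilon^2).$$
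So $\lambda(W_\varepsilon)>1$ for small $\varepsilon$. Lemma~\ref{l3} yields $c\le c/\lambda(W_\varepsilon)<c$, a contradiction. \eproof

{\em Proof of Theorem~\ref{t1}\/}. We know from Lemma~\ref{l2} that $\Lambda>0$.

Suppose first that $u$ is a soliton, and put $W=h(|u|^2)$. The set $u([0,1])$ is compact in $\ell^2$, so $\sup_t|u_x(t)|\to0$ as $|x|\to\infty$. By Lemma~\ref{l1}, $u$ decays exponentially. Also $W\in\mathcal N$, and
\begin{equation}\label{act}
J(u)=\int\Psi(|u|^2)\,d\mu=I(W)\ge c .
\end{equation}
Since $\Psi$ is unbounded, $h$ is not eventually constant. Hence $w_0=\sup W<h_\infty$. The function $v=\sqrt\gamma\,Wu$ is nonzero and satisfies
$$\langle v,\sqrt\gamma R\sqrt\gamma\,v\rangle=\int W|u|^2\,d\mu\ge\|v\|^2/w_0 .$$
Thus $\Lambda\ge1/w_0$, and $h_\infty\Lambda>1$.

Conversely, let $h_\infty\Lambda>1$. By Lemma~\ref{l4} and Theorem~\ref{t3} there is a minimizer $W$, with a solution $u\neq0$ of (\ref{lin}). The function
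$$\theta\mapsto I\big(h(\theta|u|^2)\big)=\int\Psi(\theta|u|^2)\,d\mu$$
is finite and continuous on $[0,\infty)$, and it vanishes at $0$. It tends to infinity by $(iv)$, since $u\ne0$ on a set of positive $\mu$-measure. After multiplying $u$ by a positive constant, we may therefore assume that $W'=h(|u|^2)$ has $I(W')=c$.

Now $G(|u|^2)=W'|u|^2-G^*(W')$. By Lemma~\ref{l5},
$$\int\big[G^*(W)+G(|u|^2)-W|u|^2\big]\,d\mu=I(W)-I(W')+\int(W'-W)|u|^2\,d\mu\le0 .$$
By (\ref{young}) the integrand on the left is nonnegative. So it vanishes, and $W=h(|u|^2)$ holds $\mu$-almost everywhere. Thus $u$ is a soliton with $J(u)=c$. By (\ref{act}) it is a ground state.

Statements (a) and (b) follow from Lemma~\ref{l2}. \eproof

\section{Solitons of large amplitude}\label{s5}

We turn to Theorem~\ref{t2}. The function $u=e^{i\omega t}\psi$ must be a $k$-periodic solution of
\begin{equation}\label{kerr}
i\dot u=(H(t)-\omega)u-\gamma|u|^2u .
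\end{equation}
A site of large amplitude rotates fast and decouples from the rest of the lattice. This plays the role of the anticontinuum limit \cite{ma}, although the coupling is fixed.

Let $y$ be the restriction of $u$ to $X\setminus A$, and let $H_A$ be the compression of $H$ to $\ell^2(X\setminus A)$. Given large numbers $\nu_a$, introduce coordinates $(\rho,\phi,y)$, with $\rho\in\mathbb R^A$ and $\phi\in\mathbb T^A=(\mathbb R/2\pi\mathbb Z)^A$, by
$$u_a=\sqrt{\nu_a+\rho_a}\;e^{i(\nu_a\Gamma_a(t)+\phi_a)},\qquad \Gamma_a(t)=\int_0^t\gamma_a\,ds\qquad(a\in A).$$
With $e_a=H_{aa}-\omega$, the decoupled system is
\begin{equation}\label{model}
\dot\rho_a=0,\qquad\dot\phi_a=\gamma_a\rho_a-e_a,\qquad i\dot y=(H_A-\omega)y-\gamma|y|^2y .
\end{equation}
Both systems conserve the $\ell^2$ norm, so their flows are global. They are smooth in the initial data.

\begin{lemma}\label{l6}
Let $K,\varepsilon>0$, and let $\mathcal F_a\subset(0,\infty)$, $a\in A$, be unbounded sets. There are arbitrarily large $\nu_a\in\mathcal F_a$ such that the time-$t$ maps of (\ref{kerr}) and (\ref{model}), in the coordinates $(\rho,\phi,y)$, are $\varepsilon$-close in $C^1$ on $\{|\rho|\le K,\ \|y\|\le K\}$ for all $t\in[0,k]$.
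\end{lemma}

{\em Proof\/}. First let $A=\{a\}$, and omit the index $a$ from $\nu,\rho,\phi,e$. We show that the maps converge as $\nu\to\infty$. By composition, it is enough to work on an interval where the coefficients are $C^1$.

Let $b(t)=(H_{xa}(t))_{x\ne a}$ and $\theta=\nu\Gamma_a+\phi$. The quantity $P=\rho+\|y\|^2$ is conserved, and
$$\dot\phi=\gamma_a\rho-e-\frac{\re(e^{-i\theta}\langle b,y\rangle)}{\sqrt{\nu+\rho}},$$
$$i\dot y=(H_A-\omega)y-\gamma|y|^2y+\sqrt{\nu+\rho}\,e^{i\theta}b .$$
The last term is large. To remove it, put $g=b/\gamma_a$ and $w=y+\nu^{-1/2}e^{i\theta}g$. Then
$$i\dot w=(H_A-\omega)y-\gamma|y|^2y+e^{i\theta}\Big[\big(\sqrt{\nu+\rho}-\sqrt\nu\big)b+\nu^{-1/2}(i\dot g-\dot\phi g)\Big].$$
Express $y$, $\rho$ and $\dot\phi$ through $(P,\phi,w)$. The resulting vector field differs from
$$\dot P=0,\qquad\dot\phi=\gamma_a(P-\|w\|^2)-e,\qquad i\dot w=(H_A-\omega)w-\gamma|w|^2w$$
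by $O(\nu^{-1/2})$ in $C^1$ on bounded sets, uniformly in $t$. The latter system conserves $\|w\|$, and it is (\ref{model}) written in the variables $(\rho+\|y\|^2,\phi,y)$. The change of variables $(\rho,\phi,y)\mapsto(P,\phi,w)$ and its inverse also converge in $C^1$ on bounded sets. Gronwall's inequality, applied to the equation and to its linearization, proves the claim.

This argument applies equally to any compression of $H$. For general $A$ we use induction. Fix $a\in A$, and choose the other $\nu_{a'}$ for the system on $X\setminus\{a\}$, with accuracy $\varepsilon/2$. Once they are fixed, the polar coordinates at these sites have bounded derivatives near the trajectories in question. It remains to take $\nu_a$ large and apply the first part. \eproof

{\em Proof of Theorem~\ref{t2}\/}. Let $U_A(t)$ be the propagator of $H_A$, and put $V_A(t)=e^{i\omega t}U_A(t)$. Since $H-(0\oplus H_A)$ has finite rank, Duhamel's formula shows that $M^k-(1\oplus U_A(k))$ is compact. Hence the spectrum of the unitary operator $U_A(k)$ outside $\sigma(M^k)$ consists of isolated eigenvalues of finite multiplicity. For $\omega\in\Omega_k$ it follows that
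$$N=\ker(V_A(k)-1)$$
is finite dimensional and that $V_A(k)-1$ is invertible on $N^\perp$. The set of $\omega\in\Omega_k$ with $N\ne\{0\}$ has no accumulation points in $\Omega_k$. We take it as $D$, unless $\gamma$ has a strict sign, in which case we take $D=\emptyset$.

Choose the sets $\mathcal F_a$ so that $\nu_a\Gamma_a(k)\in2\pi\mathbb Z$ for $\nu_a\in\mathcal F_a$. Then fixed points of the time-$k$ map $(\rho,\phi,y)\mapsto(\rho',\phi',y')$ give $k$-periodic solutions. We regard $\phi'-\phi$ as a real vector, by continuation along the trajectory. Write $y=\eta+y^\perp$ with $\eta\in N$ and $y^\perp\in N^\perp$. We find fixed points by a reduction of Birkhoff--Lewis type \cite{bl}.

For the decoupled system,
$$\phi'_a-\phi_a=\Gamma_a(k)(\rho_a-\rho_a^*),\qquad \rho_a^*=\Gamma_a(1)^{-1}\int_0^1e_a\,dt,$$
$$y'=V_A(k)\big(y+i\nabla Q(y)\big)+O(\|y\|^5),\qquad Q(y)=\frac14\int_0^k\sum_{x\notin A}\gamma_x|(V_A(t)y)_x|^4\,dt .$$
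The gradient is taken with respect to $\re\langle\cdot,\cdot\rangle$. Consider the equations
\begin{equation}\label{ls}
\phi'=\phi,\qquad (y')^\perp=y^\perp .
\end{equation}
For the decoupled system their derivative in $(\rho,y^\perp)$ at $\rho=\rho^*$, $y=0$ is invertible. So for small $\eta$ they have the solution $\rho=\rho^*$, $y^\perp=O(\|\eta\|^3)$. On this solution
\begin{equation}\label{eta}
\eta'-\eta=i\nabla(Q|_N)(\eta)+O(\|\eta\|^5),\qquad\partial_\eta\eta'=1+O(\|\eta\|^2).
\end{equation}

Fix a small $r>0$, and choose $\nu_a$ by Lemma~\ref{l6}, with $K>|\rho^*|+1$ and $\varepsilon$ small. By the contraction principle, equations (\ref{ls}) for the full system determine $(\rho,y^\perp)$ as a $C^1$ function of
$$(\phi,\eta)\in Z=\mathbb T^A\times\{\eta\in N:\|\eta\|\le r\}.$$
As $\varepsilon\to0$, this function converges in $C^1$ to the decoupled one.

The time-$k$ map of (\ref{kerr}) is a symplectic map of $\ell^2$. Hence it changes the form
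$$\im\langle u,du\rangle=\sum_{a\in A}(\nu_a+\rho_a)\,d\phi_a+\im\langle y,dy\rangle$$
by the differential of a function $F_0$ on $\ell^2$. Restrict $F_0$ to the solutions of (\ref{ls}), and put $F=F_0+\im\langle\eta',\eta\rangle$. Using (\ref{ls}) we obtain on $Z$
\begin{equation}\label{dF}
dF=\sum_{a\in A}(\rho'_a-\rho_a)\,d\phi_a+\im\langle\eta'-\eta,\,d(\eta'+\eta)\rangle .
\end{equation}
By (\ref{eta}), $(\phi,\eta'+\eta)$ are local coordinates on $Z$ when $r$ and $\varepsilon$ are small. So at an interior critical point of $F$ we have $\rho'=\rho$ and $\eta'=\eta$, that is, a fixed point.

If $N=\{0\}$, then $Z$ is a torus and $F$ has a critical point. Otherwise $\gamma$ has a strict sign, so $|Q(\eta)|\ge c_0\|\eta\|^4$ on $N$ with some $c_0>0$. Integrating (\ref{dF}) along a ray and using (\ref{eta}), we find
$$F(\phi,\eta)-F(\phi,0)=-2Q(\eta)+O(\|\eta\|^6)+o(1)\qquad(\varepsilon\to0),$$
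uniformly on $Z$. Take $r$ small and then $\varepsilon$ small. If $\gamma>0$, the maximum of $F$ over $Z$ is not attained where $\|\eta\|=r$. If $\gamma<0$, the same is true of the minimum. In both cases there is an interior critical point.

Now let $r\to0$, $\varepsilon\to0$ and $\min_a\nu_a\to\infty$. By Lemma~\ref{l6}, the resulting periodic solutions satisfy $\rho(t)\to\rho^*$ and $\|y(t)\|\to0$, uniformly in $t$. They decay exponentially by Lemma~\ref{l1}, applied on the interval $[0,k]$.

Finally, let $a,a'\in A$ be distinct. We may require that
$$\nu_a\Gamma_a(1)\in2\pi\mathbb Z,\qquad \nu_{a'}\Gamma_{a'}(1)\in2\pi(\mathbb Z+1/k).$$
Since $\rho\to\rho^*$, Lemma~\ref{l6} gives $\phi(j)-\phi(0)\to0$ for $j=1,\dots,k$. Therefore $u_a(j)/u_a(0)\to1$, while $u_{a'}(j)/u_{a'}(0)\to e^{2\pi ij/k}$. This proves the last statement. \eproof

\section{Further results}\label{s6}

The solitons of Theorem~\ref{t2} are large. In contrast, ground states in dimensions $d\le3$ emerge from the zero solution at the band edge.

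\begin{prop}\label{p1}
Assume $(i)$, $(ii)$, $\gamma=1$, $h(s)=s$ and $d\le3$. Let $(\omega_-,\omega_+)$ be a gap. As $\delta=\omega_+-\omega$ tends to $0$ from above, every ground state satisfies
$$\sup_{t,x}|\psi_x(t)|^4\le C\delta^{2-d/2},\qquad\|\psi(t)\|_{\ell^2}^2\le C\delta^{1-d/2}.$$
\end{prop}

{\em Proof\/}. In this proof $\|\cdot\|_p$ is the norm of $L^p([0,1]\times X)$. We have $I(W)=\frac12\|W\|_2^2$, and $c=\frac12\|u\|_4^4$ for a ground state $u$.

The operator in (\ref{floq}) has the form $B=B_0+\delta$, where $B_0$ does not depend on $\omega$ and $\min\sigma(B_0)=0$. Since $B_0$ is a holomorphic function of $M$, it is local by Cauchy's formula. Let $r=\delta^{-1/2}$. Take a partition of unity $\sum\chi_j^2=1$ by functions supported in cubes of side $O(r)$, with $\sum_j(\chi_j(x)-\chi_j(y))^2\le C|x-y|^2/r^2$. The entries of $B_0-\sum\chi_jB_0\chi_j$ are
$$\tfrac12(B_0)_{xy}\sum_j(\chi_j(x)-\chi_j(y))^2,$$
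so this operator has norm $O(r^{-2})$. Hence there is a unit vector $\xi$, supported in one of the cubes, with $\langle\xi,B\xi\rangle\le C\delta$.

Put $v(t)=V(t)e^{itB}\xi$. Local matrices are bounded in $\ell^{4/3}$, so $\|v\|_{4/3}\le Cr^{d/4}$. By (\ref{floq}) and Jensen's inequality,
$$\langle v,Rv\rangle=\langle\xi,B^{-1}\xi\rangle\ge(C\delta)^{-1}.$$
Let $W=|v|^{2/3}$. Testing $K_W$ on $v/\sqrt W$ gives $\lambda(W)\ge\langle v,Rv\rangle\|v\|_{4/3}^{-4/3}$. By Lemma~\ref{l3}, $W/\lambda(W)\in\mathcal N$, and so
$$c\le\frac{I(W)}{\lambda(W)^2}\le\frac{\|v\|_{4/3}^4}{2\langle v,Rv\rangle^2}\le C\delta^{2-d/2}.$$

The equation gives $|\frac d{dt}\sum|u_x|^4|\le C\sum|u_x|^4$. Thus $\sup|u|^4\le Cc$, which is the first estimate. Next put $\delta_-=\omega-\omega_-$. On $\sigma(L)$ we have $(s+\delta_-)(s-\delta)\ge0$. Therefore
$$\delta\delta_-\|u\|_2^2\le\|Lu\|_2^2+(\delta_--\delta)\langle u,Lu\rangle\le\|u\|_6^6+\delta_-\|u\|_4^4\le Cc .$$
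Since $\|\psi(t)\|_{\ell^2}$ is constant, the second estimate follows. \eproof

\begin{rem}{\em
The condition $\Psi\to\infty$ can be relaxed, so as to admit $h(s)=1-e^{-s}$. Suppose instead that $h(s)<h_\infty<\infty$ for all $s$, and that $1/h_\infty$ is not an eigenvalue of $\sqrt\gamma R\sqrt\gamma$. Only the choice of $\theta$ in Section~\ref{s4} needs a new argument. If $I(h(\theta|u|^2))<c$ for all $\theta$, then Lemma~\ref{l5} gives, as $\theta\to\infty$, that $\int(h_\infty-W)|u|^2\,d\mu\le0$. Since $W\le h_\infty$, we get $u=h_\infty R(\gamma u)$, which has been excluded.}
\end{rem}

\begin{rem}{\em
Assumption $(v)$ cannot simply be omitted. Let $X=\mathbb Z$, $H=0$, and let $S$ be the shift. Then $\sigma(M)$ is the whole circle. A solution of (\ref{e1}), (\ref{e2}) has $|\psi_{x+1}|=|\psi_x|$, so there are no solitons.}
\end{rem}

\section{Waveguide arrays and quantum walks}\label{s7}

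The arrays in \cite{lumer,mr1,mr2,parker} are modelled by (\ref{e1}) with $S=1$, $\gamma=1$, $h(s)=s$ and a periodic nearest neighbor coupling. By Theorem~\ref{t1}, each of their gaps is filled with quasi-energies of exponentially localized solitons. The same holds for the opposite sign of the nonlinearity. The topology of the bands plays no role.

As an explicit example take the four step square lattice of \cite{rudner}, which is the idealized form of the array in \cite{mr1}. During each quarter of the period every site is coupled to one of its four neighbors. Let $\vartheta$ be the integral of the coupling over a quarter period. For $\vartheta=\pi/2$ we have $M=1$, and in general $\|M-1\|\le4|\vartheta-\pi/2|$. So a ground state exists whenever
$$|e^{i\omega}-1|>4|\vartheta-\pi/2| .$$
For $\vartheta=\pi/2$ this covers all $\omega\notin2\pi\mathbb Z$. For a smoothed version of this model, solitons with phase shifts $\pi$, $\pi/2$, $\pi/3$ and $\pi/4$ were computed in \cite{parker}.

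If $|e^{ik\omega}-1|>4k|\vartheta-\pi/2|$, then Theorem~\ref{t2} gives infinitely many solitons that first reproduce themselves after $k$ periods. For $k=2$ these are period-doubled solitons. Theorem~\ref{t2} also applies in the presence of disorder, as long as the gap stays open.

The nonlinear optical Galton board \cite{nav} is the walk (\ref{walk}) on $\mathbb Z\times\{1,2\}$ with $h(s)=gs$, $g\ne0$, where $S$ has the symbol
$$\frac1{\sqrt2}\begin{pmatrix}e^{i\xi}&0\\0&e^{-i\xi}\end{pmatrix}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
Its bands are given by $|\sin\omega|\le1/\sqrt2$. Hence there is a standing soliton for every $\omega\in(\pi/4,3\pi/4)+\pi\mathbb Z$ and for either sign of $g$. For the saturable law $h(s)=gs/(1+s)$ with $g>0$, a soliton with $\omega\in(\pi/4,3\pi/4)$ exists exactly when $g>3\pi/4-\omega$.

Several questions remain open. We do not know whether the ground states form a continuous branch across a gap, whether they coincide with the computed solitons, or when they are stable. Also, the proof of Theorem~\ref{t2} needs the nonlinearity to act at all times, so it does not cover quantum walks. It would be interesting to know whether these too have solitons of unbounded amplitude at a fixed quasi-energy.

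\end{document}
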